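\documentclass[aps,12pt,notitlepage,oneside,onecolumn,nofootinbib,centertags]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\reb}{\mathrm{reb}}

\begin{document}

\title{A Methodology for Masked Pre-training of Collider Foundational Models with Provable Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose rebalanced masking, a pre-training task in which the visible objects of an event are Lorentz transformed to zero total transverse momentum before they reach the encoder. This removes the recoil through which hidden objects reveal themselves. For any two processes, the new loss retains at least as much of their Kullback--Leibler divergence as the masking of whole objects or, at a 30\% rate, of single variables.

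For processes with an exponentially falling parton luminosity and a power-bounded matrix element we compute the gain exactly. At masking rate $\rho$, the worst-case retained fraction of a large divergence rises from $\rho^2$ to $\rho$. At $\rho=0.3$ it is $0.30$, against $0.09$ for object masking and at most $5.5\times10^{-4}$ for variable masking. Used as an anomaly score without fine-tuning, the new loss attains the optimal background-rejection exponent for heavy two-body decays. Object masking attains only a fraction $\rho$ of it for central decays. All results are analytic and concern ideal decoders; no network was trained.
\end{abstract}
\maketitle

\section{Foundational models and masking}

A common way to pre-train a foundational model in High Energy Physics is to hide part of the input and predict it from the rest~\cite{Golling,Leigh}. Abasov et al.~\cite{Abasov} applied this idea to events with zero to four top quarks. They masked input variables with probability 30\%, trained transformer classifiers, and selected dark matter events by the entropy of the class probabilities. More recent event-level models mask whole objects. EveNet~\cite{EveNet} regenerates them with a diffusion decoder. Visive et al.~\cite{Visive} hide one token at a time and use the mean loss as an anomaly score.

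A model meant to serve many analyses needs a loss that responds to every kind of deviation from the training process. Li et al.~\cite{Li} bound this response by an entropy-factorization constant, and Cai and Shi~\cite{Cai} show that it can be exponentially weak for multimodal data. To our knowledge, it has not been computed for collider kinematics. We compute it for large deviations, find that momentum conservation suppresses it, and remove the suppression.

This work establishes:
\begin{itemize}
\item A masking scheme that retains at least as much information as variable and object masking, for all processes (Theorem~\ref{th:all})
\item The exact worst-case retention of the new scheme and of object masking (Theorem~\ref{th:ret}), and a ceiling that the new scheme nearly attains (Proposition~\ref{pr:ceil})
\item The background rejection of the resulting anomaly scores, event by event (Theorem~\ref{th:ad})
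\end{itemize}

Several ingredients are borrowed. We use the light-front transverse boosts of Ref.~\cite{Kogut}. Removing a parton and Lorentz transforming the others is familiar from dipole subtraction~\cite{Catani}. The description of constrained events as images of independent particles is the idea of RAMBO~\cite{Rambo}, recently used for generative models~\cite{Bogorad}. That a conservation law can make entropy factorization depend on \emph{pairs} of coordinates is known for the sphere~\cite{CLL,Caputo}.

\section{Input variable space}

We fix the number $N\ge2$ and the types of the objects in an event $x$, and treat them as known in every scheme. The notation is as follows:
\begin{itemize}
\item Object $i$ has a fixed mass $m_i>0$, energy $E_i$, transverse momentum vector $k_i$, rapidity $y_i$, and light-front components $p_i^\pm=E_i\pm p_{z,i}$.
\item For a set $S$ of objects, $E_S$, $k_S$ and $p_S^\pm$ are the corresponding sums, and $M_S$ is the invariant mass.
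\item For the whole event these are written $H$ (energy), $p^\pm$ and $M$. We put $L=\log(2+H)$, with energies in a fixed unit.
\item The one-particle measure is $d\mu=d^3p/E=d^2k\,dy=d^2k\,dp^+/p^+$. The measure on balanced configurations of $S$ is $d\Phi_S=\delta^2(k_S)\prod_{i\in S}d\mu_i$, and $\Phi$ is this measure for the whole event.
\end{itemize}
An invisible particle counts as an object, so complete events are balanced. Identical objects are listed in random order.

We call a process $P$ \emph{regular} if, for some $\beta,c,r>0$,
\begin{equation}\label{eq:reg}
dP=F(x)\,e^{-\beta H}d\Phi,\qquad c^{-1}(1+H)^{-r}\le F\le c\,(1+H)^{r}.
\end{equation}
Below, $C$ and the constants in $O(\cdot)$ depend only on $P$ and the mask distribution, and may change from line to line.

Regular processes model leading-order production. There $d\sigma\propto f(z_1)f(z_2)|\mathcal M|^2(z_1z_2)^{-1}d\Phi$ with $z_{1,2}=p^\pm/\sqrt s$. If the parton densities are approximated by $z^{-a}e^{-\lambda z}$ on $z>0$, then $\beta=2\lambda/\sqrt s$. The powers of $z$ are admissible, because $p_S^+p_S^-\ge\min_i m_i^2$ and $p^\pm_S\le2H$ give
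\begin{equation}\label{eq:logs}
|\log p_S^\pm|=O(L),\qquad |y_i|=O(L).
\end{equation}
A continuous semi-algebraic function on a closed semi-algebraic set is polynomially bounded~\cite[Prop.~2.6.2]{BCR}. Applied to $|\mathcal M|^2$ and its reciprocal, this gives Eq.~\eqref{eq:reg} for every tree-level squared amplitude with fixed couplings that has no pole or zero on phase space. The spin-summed $q\bar q\to t\bar t$ and $gg\to t\bar t$ amplitudes~\cite{ESW} are examples.

We also need a tail estimate. For a nonempty set $A$, the condition $E_A\le t$ implies $|k_i|\le t$ and $|y_i|\le\log(2t/m_i)$ for $i\in A$. This region has measure at most $C(1+t)^{3N}$ under $\delta^2(k_A+a)\prod_Ad\mu_i$, for any vector $a$. Summing over unit shells in energy gives, for $t\ge0$,
\begin{equation}\label{eq:tail}
\int_{E_A\ge t}(1+E_A)^re^{-\beta E_A}\,\delta^2(k_A+a)\prod_{i\in A}d\mu_i\le C(2+t)^Ce^{-\beta t}.
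\end{equation}
In particular, $P(H\ge t)\le C(2+t)^Ce^{-\beta t}$.

\section{Rebalanced representation learning}

A mask is a random set $A$ of hidden objects, drawn independently of the event, and $S$ is its complement. Each object is hidden with probability $\pi_1>0$ and each pair with probability $\pi_2$. Independent masking at rate $\rho$ has $(\pi_1,\pi_2)=(\rho,\rho^2)$. Hiding one object at a time has $(\pi_1,\pi_2)=(1/N,0)$.

For $v\in\mathbb R^2$, the transverse boost
\begin{equation}
B_v:\quad(p^+,\,k,\,p^-)\mapsto(p^+,\;k+p^+v,\;p^-+2v\cdot k+|v|^2p^+)
\end{equation}
is a Lorentz transformation. It preserves $\mu$, and $B_vB_w=B_{v+w}$. We define
\begin{equation}
R^+x_S=B_vx_S,\qquad v=-k_S/p_S^+ .
\end{equation}
The result is balanced, and $R^+B_wx_S=R^+x_S$ for every $w$. The map $R^-$ is the mirror image of $R^+$ under $p_z\to-p_z$.

We compare three choices of the \emph{view} $V$ given to the encoder. The mask is always part of the view.
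\begin{itemize}
\item \textbf{Variable masking.} Each of $p_T,\eta,\phi,p_x,p_y,p_z$ of each object is hidden independently with probability $0.3$. This is our reading of Ref.~\cite{Abasov}.
\item \textbf{Object masking.} The view is $x_S$.
\item \textbf{Rebalanced masking.} A sign is drawn by a fair coin, and the view is $R^\pm x_S$ together with that sign. The decoder predicts the hidden momenta $q$ in the same boosted frame.
\end{itemize}
In the new scheme the target $q$ consists of $3|A|$ unconstrained numbers, and the event is recovered as $R^\pm(V,q)$. The view is itself an on-shell balanced event. The transformation costs $O(N)$ operations and needs no change to the encoder.

Every scheme is granted an ideal decoder, whose loss $\ell_P$ is minus the logarithm of the joint conditional density of the target under the training process $P$. Densities are taken with respect to $\delta^2(k_A+k_S)\prod_Ad\mu_i$ for object masking and $\prod_Ad\mu_i$ for rebalanced masking. In both schemes we use $\Phi$ if $S=\emptyset$, and set $\ell_P=0$ if $A=\emptyset$.

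Let $Q$ be another process with finite Kullback--Leibler divergence $D(Q\|P)$. Let $\E_A$ denote the average over masks and signs, and $Q_V,P_V$ the distributions of the view at a fixed mask and sign. The \emph{retained information} is
\begin{equation}
I(Q,P)=D(Q\|P)-\E_A\,D(Q_V\|P_V).
\end{equation}
By the chain rule, $I=\E_Q\E_A[\ell_P-\ell_Q]$. It is therefore the excess loss paid for confusing $Q$ with $P$. It is also the mean signal response of the classifier that subtracts the losses of two class-conditioned decoders.

\begin{theorem}\label{th:all}
Let $P,Q$ be any distributions of $N$ momenta with $D(Q\|P)<\infty$, under which all Cartesian components are almost surely nonzero. Then $I_\obj\le I_\reb$ for every mask distribution. For independent masks with $\rho\ge0.24$,
\[
I_\var\le I_\obj\le I_\reb .
\]
\end{theorem}

\begin{proof}
The rebalanced view is a function of $x_S$ and the sign, so $I_\obj\le I_\reb$ follows from the data-processing inequality.

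Under variable masking, $k_i$ is determined by any three of $p_T,\phi,p_x,p_y$, and by four of their six pairs. This happens with probability
\[
0.7^4+4(0.7)^3(0.3)+4(0.7)^2(0.3)^2=0.8281 .
\]
If exactly one of $\eta,p_z$ is visible as well, the momentum is known. If both are visible, they give $p_T$, and it suffices to see $\phi$ or both of $p_x,p_y$. This has probability $0.7+0.3(0.7)^2=0.847$. Hence each object is exactly recoverable with probability
\[
u=0.42\times0.8281+0.49\times0.847=0.762832,
\]
independently of the other objects and of the event. Keep each recoverable object with probability $(1-\rho)/u\le1$ and discard everything else. This turns the variable view into the object view, and data processing applies again.
\end{proof}

Theorem~\ref{th:all} needs neither balance nor regularity, so it also covers detector-level, energy-ordered samples. Adding event-wide variables to the variable view can only lower $I_\var$.

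To measure the gain, we introduce the energy that a view guarantees to be present:
\begin{equation}\label{eq:h}
h_\obj=E_S+|k_S|,\qquad
h_\pm=E_S-\frac{|k_S|^2}{2p_S^\pm}=\frac12\Big(p_S^\pm+\frac{M_S^2}{p_S^\pm}\Big),
\end{equation}
with $h=0$ for $S=\emptyset$. Here $h_\pm$ is the energy of $R^\pm x_S$. Each $h$ is a function of the corresponding view. On balanced events $0\le h\le H$, since $|k_S|=|k_A|\le E_A$. We write $g(x)=\E_A[H-h]$ for the mean concealed energy and set
\[
b=(3\pi_1-\pi_2)/2 .
\]

\begin{lemma}\label{lem:kin}
For every balanced event, $\pi_2H\le g_\obj\le\pi_1H$ and $\pi_1H\le g_\reb\le bH$.
\end{lemma}

\begin{proof}
The inequalities $h_\pm\le E_S\le h_\obj$ give the two bounds that contain $\pi_1H$.

Next, $H-h_\obj=E_A-|k_A|$ and $E_A+|k_A|=E_A+|k_S|\le H$. Therefore
\[
H-h_\obj\ge\frac{E_A^2-|k_A|^2}{H}=\frac1H\sum_{i,j\in A}(E_iE_j-k_i\cdot k_j).
\]
Each term is non-negative and is present with probability at least $\pi_2$. The sum over all $i,j$ is $H^2$. This proves $g_\obj\ge\pi_2H$.

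Similarly, $M_S^2$ is a sum of non-negative Minkowski products, each present with probability at least $\pi_0=1-2\pi_1+\pi_2$. So $\E_AM_S^2\ge\pi_0M^2=\pi_0p^+p^-$. With $p_S^+\le p^+$, Eq.~\eqref{eq:h} shows that the mean of $h_+$ is at least $[(1-\pi_1)p^++\pi_0p^-]/2$. Averaging with the mirror inequality gives $\E_Ah\ge(1-\pi_1+\pi_0)H/2=(1-b)H$.
\end{proof}

Two kinds of events saturate these bounds.

\textbf{Two-prong events.} Objects 1 and 2 have bounded rapidities, and all other objects have bounded energies. The $O(1)$ terms below depend on these bounds. If both prongs are hidden, $h=O(1)$. If both are visible, $h=H+O(1)$. If only prong $i$ is visible, which has probability $\pi_1-\pi_2$, then $|k_S|^2/p_S^\pm=p_i^\mp+O(1)$. In that case $h_\pm=p_i^\pm/2+O(1)$ and $h_\obj=E_i+|k_1|+O(1)$. Averaging gives
\begin{equation}\label{eq:prong}
g_\reb=bH+O(1),\qquad g_\obj=\pi_1H-2(\pi_1-\pi_2)|k_1|+O(1).
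\end{equation}
For large $K$, let $\Omega_K$ be the set where $k_1$ is within distance 1 of $(K/2,0)$, $|k_l|\le1$ for $l\ge3$, and $|y_l|\le1/K$ for all $l$. On $\Omega_K$ we have $g_\obj=\pi_2H+O(1)$.

\textbf{Forward events.} Let $\Lambda_K$ be the set where $p_1^+\in[2K,2K+1]$, and $|k_l|\le1/K$, $|y_l|\le1$ for $l\ge2$. Here $|k_S|$ and $|k_S|^2/p_S^\pm$ are $O(1/K)$. In both schemes $h=H+O(1)$ if object 1 is visible, and $h=O(1)$ otherwise. Thus $g_\obj$ and $g_\reb$ both equal $\pi_1H+O(1)$.

On both sets $H=K+O(1)$, and both have $\Phi$-measure between two powers of $K$. For regular $P$ it follows that
\begin{equation}\label{eq:sets}
-\log P(\Omega_K)=\beta K+O(\log K),\qquad-\log P(\Lambda_K)=\beta K+O(\log K).
\end{equation}

\begin{lemma}\label{lem:loss}
For regular $P$, under both object and rebalanced masking, $\ell_P=\beta(H-h)+O(L)$ uniformly in the event and the mask.
\end{lemma}

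\begin{proof}
The cases $A=\emptyset$ and $S=\emptyset$ are immediate, so let both sets be nonempty.

\emph{Object masking.} The conditional density is $Fe^{-\beta H}/Z$, where $Z$ is the integral of $Fe^{-\beta H}$ over the hidden objects. Since $E_A\ge|k_S|$, Eq.~\eqref{eq:tail} gives $Z\le C(2+h)^Ce^{-\beta h}$. For a lower bound, let one hidden object take the recoil, require $|k_l|\le1$ for the other hidden objects, and require $|y_l|\le(1+|k_S|)^{-1}$ for all of them. This region has measure at least $(1+h)^{-N}$, and $h\le H\le h+C$ on it. Hence $\log Z=-\beta h+O(L)$.

\emph{Rebalanced masking.} By mirror symmetry it suffices to treat $R^+$. An unconstrained configuration of $S$ is uniquely of the form $\tilde x_S=B_vV$ with $V$ balanced. Inserting $1=(p_S^+)^2\int d^2v\,\delta^2(k_S-p_S^+v)$ gives
\begin{equation}\label{eq:jac}
\prod_{i\in S}d\mu_i=(p_S^+)^2\,d\Phi_S(V)\,d^2v,\qquad E_S(\tilde x)=E_S(V)+\xi,\qquad\xi=\tfrac12p_S^+|v|^2 .
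\end{equation}
Let the $\tilde x_i$ be independent with distributions proportional to $e^{-\beta E}d\mu$. By Eq.~\eqref{eq:jac}, $V=R^+\tilde x_S$ has density proportional to $p_S^+e^{-\beta E_S(V)}$ with respect to $\Phi_S$. The variable $\xi$ is exponential and independent of $V$. Taking for $S$ the whole event shows that $x=R^+\tilde x$ follows the regular process
\begin{equation}\label{eq:P0}
dP_0\propto p^+e^{-\beta H}d\Phi .
\end{equation}
The view of this event is $R^+x_S=R^+\tilde x_S=V$, and $E_S(V)=h$.

Now apply Eq.~\eqref{eq:jac} once to $S$ and once to the whole event. The two boost parameters differ by a function of $x$, so $d\Phi=(p_S^+/p^+)^2d\Phi_S(V)\prod_Ad\mu(q_i)$. The conditional density of $q$ under $P_0$ is therefore a constant times $(p_S^+/p^+)e^{-\beta(H-h)}$. By Eq.~\eqref{eq:logs}, this proves the claim for $P_0$.

For general $P$, this density is multiplied by $w/\bar w$, where $w=dP/dP_0$ and $\bar w=\E_{P_0}[w\,|\,V]$. Both $w$ and $1/w$ are at most $C(1+H)^C$. Rebalancing does not increase the energy, so $H(x)\le h+\zeta$ with $\zeta=\xi+E_A(\tilde x)$. The variable $\zeta$ is independent of $V$ and has all moments finite. Hence both $\bar w$ and $1/\bar w\le\E_{P_0}[1/w\,|\,V]$ are at most $C(1+h)^C$, and $\log(w/\bar w)=O(L)$.
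\end{proof}

\section{Comparison of training objectives}

We rank the schemes by the fraction of a large divergence that they retain in the worst case:
\begin{equation}
\kappa=\lim_{t\to\infty}\;\inf\big\{I(Q,P)/D(Q\|P):\ t\le D(Q\|P)<\infty\big\}.
\end{equation}
No assumption is made on the signal $Q$.

\begin{theorem}\label{th:ret}
Let $P$ be regular. For every $Q$ with $D=D(Q\|P)<\infty$,
\[
I_\reb\ge\pi_1D-C\log(2+D),\qquad I_\obj\ge\pi_2D-C\log(2+D).
\]
Neither coefficient can be increased. More precisely,
\[
\kappa_\reb=\pi_1,\qquad\kappa_\obj=\pi_2,\qquad\kappa_\var\le5.5\times10^{-4}.
\]
\end{theorem}

We use Shearer's inequality~\cite{Shearer} in its relative-entropy form. If $\tilde P=\bigotimes_i\nu_i$ and a random set $S$ omits each index with probability at least $\pi$, then
\begin{equation}\label{eq:sh}
\E\,D(\tilde Q_S\|\tilde P_S)\le(1-\pi)\,D(\tilde Q\|\tilde P).
\end{equation}
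To see this, put $d_i=\E_{\tilde Q}D\big(\tilde Q(x_i\,|\,x_1,\dots,x_{i-1})\,\|\,\nu_i\big)$. The chain rule gives $\sum_id_i=D(\tilde Q\|\tilde P)$, and the chain rule with convexity gives $D(\tilde Q_S\|\tilde P_S)\le\sum_{i\in S}d_i$.

Momentum conservation prevents a direct use of Eq.~\eqref{eq:sh}. Rebalancing restores it with no remainder, for signals of any strength.

\begin{proposition}\label{pr:exact}
Let $\tilde x_1,\dots,\tilde x_N$ be independent with arbitrary distributions, and let $P_0$ be the distribution of $R^+\tilde x$. For the view $R^+x_S$ and every $Q$ with finite divergence,
\[
I(Q,P_0)\ge\pi_1D(Q\|P_0).
\]
\end{proposition}

\begin{proof}
Let $\tilde P$ be the distribution of $\tilde x$, put $f=dQ/dP_0$, and define $d\tilde Q=f(R^+\tilde x)\,d\tilde P$. Then $R^+$ maps $\tilde Q$ to $Q$, and $D(\tilde Q\|\tilde P)=D(Q\|P_0)$. The view of $R^+\tilde x$ is $R^+\tilde x_S$, which depends on $\tilde x_S$ alone. Hence $D(Q_V\|P_{0,V})\le D(\tilde Q_S\|\tilde P_S)$, and Eq.~\eqref{eq:sh} finishes the proof.
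\end{proof}

The proof is unchanged if each $\tilde x_i$ is an entire decay chain, masked as a unit. Resonance widths and decay matrix elements then do not affect the constant.

\begin{proof}[Proof of Theorem~\ref{th:ret}]
\emph{Change of reference.} The variational formula for the divergence gives $\frac\beta2\E_QH\le D+\log\E_Pe^{\beta H/2}$. Thus $\E_QH\le C(1+D)$, and by Jensen's inequality
\begin{equation}\label{eq:EL}
\E_QL\le C\log(2+D).
\end{equation}
For a second process $P'$ we have
\begin{equation}\label{eq:change}
I(Q,P)=I(Q,P')+\E_Q\E_A[\ell_P-\ell_{P'}],\qquad D=D(Q\|P')+\E_Q\log\frac{dP'}{dP}.
\end{equation}
In the two uses below the integrands are $O(1+H)$, so all terms are finite.

\emph{Lower bound for rebalanced masking.} For the sign $+$, take $P'=P_0$ from Eq.~\eqref{eq:P0}. Both integrands in Eq.~\eqref{eq:change} are $O(L)$, by Lemma~\ref{lem:loss} and Eq.~\eqref{eq:reg}. Proposition~\ref{pr:exact} and Eq.~\eqref{eq:EL} then give the bound. For the sign $-$, use the mirror image of $P_0$.

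\emph{Lower bound for object masking.} Take
\[
dP'\propto G\,d\Phi,\qquad G=e^{-|y_N|}\prod_{i<N}(1+E_i)^{-3}.
\]
Under $P'$ the $N$ coordinates $x_1,\dots,x_{N-1},y_N$ are independent, and they determine the event. If $N\in A$, the view consists of the coordinates in $S$. If $N\notin A$, we bound its divergence by that of all the coordinates. In this accounting $x_i$ is omitted with probability $\pi_2$, and $y_N$ with probability $\pi_1\ge\pi_2$. Eq.~\eqref{eq:sh} gives $I_\obj(Q,P')\ge\pi_2D(Q\|P')$.

The integral of $G$ over the hidden objects is at most $C$. Indeed, use the delta function to remove $k_N$ if $N\in A$, and any hidden $k_i$ otherwise; the remaining integrals converge uniformly. Since $\log G=O(L)$, this gives $\ell_{P'}\le CL$. The lower bound on the integral from the proof of Lemma~\ref{lem:loss} also shows $\ell_{P'}\ge-CL$. Moreover $\log(dP'/dP)=\beta H+O(L)$. Lemmas~\ref{lem:kin} and~\ref{lem:loss} now yield
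\[
I_\obj(Q,P)\ge\pi_2D(Q\|P')+\pi_2\beta\,\E_QH-C\,\E_QL\ge\pi_2D-C\log(2+D).
\]

\emph{Upper bounds.} Let $Q$ be $P$ conditioned on $\Omega_K$ or on $\Lambda_K$. By Eq.~\eqref{eq:sets}, $D=\beta K+O(\log K)$. Call a mask \emph{revealing} if some function of the view is at most $H$ on almost every event and at least $K-C$ on the conditioning set. For such a mask, data processing and Eq.~\eqref{eq:tail} give
\[
D(Q_V\|P_V)\ge-\log P(H\ge K-C)\ge D-C\log K .
\]
So $\kappa$ is at most the probability that the mask is not revealing.

For rebalanced masking, use $\Lambda_K$ and the function $h_\pm$. The mask is revealing unless object 1 is hidden, so $\kappa_\reb\le\pi_1$. For object masking, use $\Omega_K$ and $h_\obj$. The mask is revealing unless both prongs are hidden, so $\kappa_\obj\le\pi_2$.

For variable masking, use $\Omega_K$ and the bound $H\ge2|k_i|\ge2|p_{x,i}|$. The mask is revealing if, for either prong, it shows $p_T$, or $p_x$, or both $\phi$ and $p_y$, or both $\eta$ and $p_z$. All of these fail with probability
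\[
\big[0.3^2(1-0.7^2)^2\big]^2<5.5\times10^{-4}.\qedhere
\]
\end{proof}

Retention can always be raised by hiding more, so schemes should be compared at equal size of the decoder's target. Rebalanced masking hides on average at most $3N\pi_1$ real numbers. The next bound, an information-dimension argument in the sense of R\'enyi~\cite{Renyi}, shows that no scheme with this budget can improve on it by more than a factor $3N/(3N-2)$.

\begin{proposition}\label{pr:ceil}
Let $P$ be regular. Consider any scheme in which, given the view, the event lies on a countable union of Lipschitz images of $[0,1]^d$, with $d$ depending only on the mask. Then $\kappa\le\E_Ad/(3N-2)$.
\end{proposition}

\begin{proof}
Put $n=3N-2$. Split a fixed cube $U$ in the coordinates $(k_1,\dots,k_{N-1},y_1,\dots,y_N)$ into $J^n$ equal cells $\Delta$, and let $Q_\Delta=P(\cdot\,|\,\Delta)$. Then $D(Q_\Delta\|P)=n\log J+O(1)$ uniformly in $\Delta$. With $\varphi(t)=-t\log t$,
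\[
\sum_\Delta P(\Delta)\,I(Q_\Delta,P)=\E\sum_\Delta\varphi\big(P(\Delta\,|\,V)\big),
\]
where $\E$ averages over the mask and the view under $P$.

Fix the view and $\delta>0$. All but $\delta$ of the conditional probability lies on finitely many of the Lipschitz images, and these meet $O(J^d)$ cells. The function $\varphi$ is subadditive, and $\sum_{j\le m}\varphi(t_j)\le(\sum_jt_j)\log m+1$. So the inner sum is at most $(d\,P(U|V)+\delta n)\log J+O(1)$, where the last term may depend on $V$ and $\delta$. The inner sum is also always at most $n\log J+1$.

Divide by $\log J$, let $J\to\infty$ and then $\delta\to0$, and apply the reverse Fatou lemma. The left side is then at most $(P(U)\,\E_Ad+o(1))\log J$. Hence some cell has $I(Q_\Delta,P)\le(\E_Ad+o(1))\log J$.
\end{proof}

\section{Example of downstream application}

A model trained only on the background $P$ provides the anomaly score $s(x)=\E_A\ell_P$ with no fine-tuning. With object masking, one object at a time, this is the ideal continuous version of the score of Ref.~\cite{Visive}. Let
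\[
\varepsilon(x)=P\big(s(X)\ge s(x)\big)
\]
be the background efficiency of the tightest cut that keeps the event $x$. As a benchmark, a cut on the exact likelihood $dP/d\Phi$ gives $-\log\varepsilon=\beta H+O(L)$.

\begin{theorem}\label{th:ad}
For regular $P$ and every event $x$,
\begin{equation}\label{eq:ad}
-\log\varepsilon_\reb=\frac{\beta g_\reb}{b}+O(L),\qquad-\log\varepsilon_\obj=\frac{\beta g_\obj}{\pi_1}+O(L).
\end{equation}
Consequently, up to $O(L)$:
\begin{itemize}
\item On every event, $-\log\varepsilon_\reb\ge(\pi_1/b)\beta H\ge\frac23\beta H$ and $-\log\varepsilon_\obj\ge(\pi_2/\pi_1)\beta H$. The coefficients $\pi_1/b$ and $\pi_2/\pi_1$ are attained on $\Lambda_K$ and $\Omega_K$ respectively.
\item On two-prong events, $-\log\varepsilon_\reb=\beta H$, whereas $-\log\varepsilon_\obj=\beta H-2\beta(1-\pi_2/\pi_1)|k_1|$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma=b$ for rebalanced masking and $\gamma=\pi_1$ for object masking. Lemmas~\ref{lem:kin} and~\ref{lem:loss} give $s=\beta g+O(L)$ and $g\le\gamma H$.

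Suppose $s(X)\ge s(x)$. If $H(X)\ge H(x)$, then $H(X)\ge g(x)/\gamma$. Otherwise $L(X)\le L(x)$, and so $\beta\gamma H(X)\ge\beta g(x)-CL(x)$. In both cases $H(X)\ge g(x)/\gamma-CL(x)$. Eq.~\eqref{eq:tail} then gives $-\log\varepsilon\ge\beta g(x)/\gamma-CL(x)$.

For the converse, take the set $\Omega_K$ for rebalanced masking and $\Lambda_K$ for object masking. On this set $s=\beta\gamma K+O(\log K)$. Choose $K=g(x)/\gamma+C'L(x)$ with $C'$ a large enough constant. Then every event in the set scores at least $s(x)$, and Eq.~\eqref{eq:sets} gives $-\log\varepsilon\le\beta g(x)/\gamma+CL(x)$.

The two consequences follow from Lemma~\ref{lem:kin}, Eq.~\eqref{eq:prong}, and the values of $g$ on $\Lambda_K$ and $\Omega_K$.
\end{proof}

Two-prong events describe a heavy mediator that decays to a pair of objects. An example is the resonant four-top channel $t\bar tA\to t\bar tt\bar t$~\cite{ATLAS} with slow spectator top quarks. Model such a signal as $P$ conditioned on a set $\Omega$ of two-prong events with $H=K+O(1)$ and $\Phi(\Omega)\ge K^{-C}$. Any selection that keeps half of this signal, even one trained on it, has background efficiency at least $P(\Omega)/2=e^{-\beta K+O(\log K)}$. The rebalanced score therefore attains the \emph{optimal} exponent without seeing the signal.

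For a mediator at rest that decays at polar angle $\theta$, independent object masking attains the fraction $1-(1-\rho)\sin\theta$ of that exponent. With one object hidden at a time, the fraction is $1-\sin\theta$, which vanishes for central decays. Table~\ref{tab:res} collects the values.

\begin{table}[h]
\centering
\caption{Worst-case retention and background-rejection exponents for regular processes. The exponents are fractions of $\beta H$. Independent masks have rate $0.3$.}
\label{tab:res}
\begin{tabular}{lccc}
\toprule
Scheme & Retention $\kappa$ & \;Central pair\; & Worst event\\
\midrule
Variables, independent & $\le5.5\times10^{-4}$ & -- & --\\
Objects, independent & $0.09$ & $0.30$ & $0.30$\\
Rebalanced, independent & $0.30$ & $1$ & $0.74$\\
\midrule
Objects, one at a time & $0$ & $0$ & $0$\\
Rebalanced, one at a time & $1/N$ & $1$ & $2/3$\\
\bottomrule
\end{tabular}
\end{table}

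The new score is not better on every event. On $\Lambda_K$ it gives $0.74$ at $\rho=0.3$, while object masking gives $1$. Selecting on $\min(\varepsilon_\reb,\varepsilon_\obj)$ recovers the larger exponent at the cost of a factor of two in background.

The classifier entropy used in Ref.~\cite{Abasov} admits no bound of this kind. For regular classes with a common $\beta$, the factor $e^{-\beta H}$ cancels from the class probabilities, leaving only ratios of the functions $F$. If these ratios depend only on azimuthal angles, so does the entropy, and its rejection at fixed angles does not grow with energy.

\section{Prospects}

The improvement proved here concerns the training objective. We make no claim about the ROC AUC of a trained transformer, and a comparison on the samples of Refs.~\cite{Abasov,EveNet,Visive} remains to be done. The proof of Theorem~\ref{th:ad} applies unchanged to a trained decoder whose loss is uniformly within $O(L)$ of the ideal one. Whether training reaches this accuracy in the tails is an empirical question.

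Theorem~\ref{th:all} holds for realistic samples, but the exact constants assume Eq.~\eqref{eq:reg}. That condition requires exact transverse balance and excludes acceptance cuts and the endpoint of the parton densities at $z=1$. We have not checked that the three- and four-top amplitudes are free of zeros. The logarithmic remainders may also matter at present energies, since their constants have not been evaluated. Extending the constants to detector-level processes is the natural next step.

All comparisons were made at a fixed masking budget. Schedules that include every masking level can recover the full likelihood~\cite{Uria}, and full masks give distribution-free control of the divergence~\cite{Cai}. Rebalancing can be added to any such schedule, and by Theorem~\ref{th:all} it never lowers the retained information. It can also be combined with pre-training on generator-level targets~\cite{EveNet,Zaborenko}.

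\end{document}
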